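\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of optimal concentration inequalities]{A short proof of the optimal concentration inequalities on the sphere and in the Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubrun, Jenkinson and Szarek showed that, for $n\geq 3$, a $1$-Lipschitz function on $S^{n-1}$ differs from its mean by $t$ or more with probability at most $e^{-nt^2/2}$. We give a short proof of this theorem and of its one-sided, median and Gaussian counterparts. The argument combines the isoperimetric inequality, applied to a single level set, with three elementary inequalities for the measure of a cap. It requires no analysis of extremal functions and no numerical verification.
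\end{abstract}

\maketitle

\section{Introduction and the main results}

Concentration of measure on the sphere originates in the isoperimetric inequality of L\'evy and Schmidt \cite{Levy,Schmidt}. To state it, equip $S^{n-1}\subset\R^n$, $n\geq 2$, with the geodesic distance and the uniform probability measure $\mu$, and write $A_s=\{u : \dist(u,A)<s\}$.

\begin{fact}\label{fact:iso}
If $A\subset S^{n-1}$ is a Borel set and $K$ is a spherical cap with $\mu(A)\geq\mu(K)>0$, then $\mu(A_s)\geq\mu(K_s)$ for all $s>0$.
\end{fact}

It follows that a $1$-Lipschitz function $f$ has subgaussian tails, and several explicit bounds are in use. For the one-sided deviation from the median, Milman and Schechtman \cite{MS} give $\sqrt{\pi/8}\,e^{-(n-2)t^2/2}$. For the two-sided deviation from the mean, the log-Sobolev inequality gives $2e^{-(n-1)t^2/2}$ (see \cite{Ledoux}), and covariance representations give $t^{-1}e^{-(n-2)t^2/2}\,\E|f-\E f|$ (see \cite{BD}). Aubrun, Jenkinson and Szarek \cite{AJS} obtained bounds with $n$ in the exponent and with the best possible factor in front. The next three statements are Theorems 2 and 3 and Corollary 4 of their paper; the first goes back to \cite{thesis}.

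\begin{theorem}\label{thm:median}
Let $n\geq 3$. Every Borel set $A\subset S^{n-1}$ with $\mu(A)\geq\frac12$ satisfies
\begin{equation}\label{eq:sets}
\mu(A_t)\geq 1-\tfrac12 e^{-nt^2/2}\qquad (t>0).
\end{equation}
Every $L$-Lipschitz function $f:S^{n-1}\to\R$ with median $M$ satisfies, for $t\geq0$,
\begin{equation}\label{eq:median}
\mu(f>M+t)\leq\tfrac12 e^{-nt^2/2L^2},\qquad \mu(|f-M|>t)\leq e^{-nt^2/2L^2}.
\end{equation}
\end{theorem}

The main result, and by far the hardest in \cite{AJS}, concerns the mean.

\begin{theorem}\label{thm:mean}
Let $f:S^{n-1}\to\R$ be $L$-Lipschitz and let $t\geq 0$. Then
\begin{align}
\mu(f\geq \E f+t)&\leq e^{-nt^2/2L^2}\qquad\text{if } n\geq 2,\label{eq:one}\\
\mu(|f-\E f|\geq t)&\leq e^{-nt^2/2L^2}\qquad\text{if } n\geq 3.\label{eq:two}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:gauss}
With respect to the standard Gaussian measure $\gamma$ on $\R^d$, every $L$-Lipschitz function $f:\R^d\to\R$ satisfies $\gamma(|f-\E f|\geq t)\leq e^{-t^2/2L^2}$ for $t\geq 0$.
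\end{corollary}

The proof of \eqref{eq:two} in \cite{AJS}, the only earlier one that we know of, first determines the extremal functions by rearrangement and a variational argument. The resulting inequality is then checked in four ranges, using estimates for Wallis integrals, Komatu's inequality, comparisons between powers of the cosine and Gaussian densities, and numerical computation. The authors ask for a more conceptual proof.

In this note we prove both theorems from Fact \ref{fact:iso} and a little calculus. We apply Fact \ref{fact:iso} to the larger of the two tails of $f$. This controls both the mean and the other tail (Lemma \ref{lem:level}), so extremal functions are not needed. If the larger tail has measure less than $\frac12$, a second moment estimate limits the asymmetry between the bounds on the two tails. Otherwise, we integrate a differential inequality for the measure of caps.

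\begin{remark}
Several ideas are borrowed. (i) From \cite{AJS} we keep the comparison with two opposite caps, the distinction between tails of measure below and above $\frac12$, and the observation that \eqref{eq:sets} has to be improved only when $t>1/\sqrt n$. The use of differential inequalities is also suggested there, at the end of Section 3.1. (ii) Comparing $f$ with the distance to a level set is how Dzindzalieta \cite{Dz} solves the one-sided extremal problem; he credits the Gaussian case to Bobkov \cite{Bobkov}. (iii) The Cauchy--Schwarz step \eqref{eq:scarf} is a form of Scarf's bound \cite{Scarf}.
\end{remark}

\section{Deviation from the median: proof of Theorem \ref{thm:median}}\label{sec:median}

By homogeneity, we take $L=1$ from now on. The latitude $\Theta(u)=\arcsin u_1$ is a symmetric random variable on $(S^{n-1},\mu)$. Its density $\rho$ is proportional to $\cos^{n-2}x$ on $(-\frac\pi2,\frac\pi2)$ and vanishes elsewhere. For $x\in\R$ put
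\[
T(x)=\mu(\Theta\geq x)=\int_x^\infty\rho(y)\,dy,\qquad
R(x)=\E(\Theta-x)^+=\int_x^\infty T(y)\,dy .
\]
For $|a|<\frac\pi2$, the $s$-enlargement of the cap $\{\Theta\geq a\}$ is $\{\Theta>a-s\}$. Thus Fact \ref{fact:iso} says that
\begin{equation}\label{eq:iso}
\mu(A)\geq T(a)\quad\Longrightarrow\quad \mu\big(\dist(\cdot,A)\geq s\big)\leq T(s-a)\quad\text{for all } s>0.
\end{equation}
We estimate $T$ through its hazard rate $h=\rho/T$, using
\begin{equation}\label{eq:hazard}
T(x)=\frac12\exp\Big(-\int_0^x h(y)\,dy\Big),\qquad 0\leq x<\frac\pi2 .
\end{equation}

\begin{proposition}\label{prop:hazard}
If $n\geq3$ and $0\leq x<\frac\pi2$, then
\begin{equation}\label{eq:h}
h(x)\geq \sec x+(n-2)\tan x\geq nx .
\end{equation}
\end{proposition}

\begin{proof}
As is customary for Mills ratios, we differentiate the proposed bound on $T$. Let $k=n-2\geq 1$. Since $(\rho(x)\cos x)'=-(k+1)\rho(x)\sin x$, we have
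\[
-\frac{d}{dx}\,\frac{\rho(x)\cos x}{1+k\sin x}
=\rho(x)\left(1+\frac{(k-1)(1-\sin x)}{(1+k\sin x)^2}\right)\geq\rho(x).
\]
Integration from $x$ to $\frac\pi2$ gives $T(x)\leq\rho(x)\cos x/(1+k\sin x)$, which is the first inequality. The second follows by adding $(n-3)\tan x\geq (n-3)x$ to
\begin{equation}\label{eq:huygens}
\sec x+\tan x\geq 2\sin x+\tan x\geq 3x .
\end{equation}
Here the first step is $\sin 2x\leq 1$. The second is Huygens' inequality, which holds because $\cos x+\cos x+\sec^2x\geq3$ by the arithmetic-geometric mean inequality.
\end{proof}

The inequality between the outer terms of \eqref{eq:huygens} also occurs in \cite[Section 2]{AJS}, where it is used for $n=3$ and checked by a numerical evaluation.

From \eqref{eq:hazard} and \eqref{eq:h} we get, for $n\geq 3$,
\begin{equation}\label{eq:cap}
T(x)\leq\tfrac12e^{-nx^2/2}\qquad (x\geq0).
\end{equation}
Together with \eqref{eq:iso} for $a=0$, this proves \eqref{eq:sets}. Applying \eqref{eq:sets} to $\{f\leq M\}$ and to $\{f\geq M\}$ gives \eqref{eq:median} for $t>0$, and the case $t=0$ follows from the definition of a median. This proves Theorem \ref{thm:median}. \qed

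\medskip
For the mean we will need two more inequalities of the same kind.

\begin{proposition}\label{prop:more}
If $n\geq3$, then
\begin{align}
\rho(x)&\geq\tfrac n2\,R(x)&&\text{for } x\geq 0,\label{eq:R}\\
h(x)&\geq\tfrac12\sqrt n&&\text{for } 0\leq x<\tfrac\pi2.\label{eq:h0}
\end{align}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:R} vanish for $x\geq\frac\pi2$, so let $0\leq x<\frac\pi2$. Since $-\rho'(y)=(n-2)\rho(y)\tan y$ and $\tan y\geq y-x$ for $x\leq y<\frac\pi2$,
\[
\rho(x)\geq(n-2)\int_x^{\pi/2}(y-x)\rho(y)\,dy=(n-2)R(x).
\]
This gives \eqref{eq:R} for $n\geq4$. For $n=3$ we have $2\rho(x)=\cos x$ and $2R(x)=\frac\pi2-x-\cos x$. As $\frac\pi2-x\leq\frac\pi2\cos x$ by concavity, $R(x)\leq(\frac\pi2-1)\rho(x)\leq\frac23\rho(x)$.

Next, $h'(x)=h(x)\big(h(x)-(n-2)\tan x\big)\geq0$ by \eqref{eq:h}, so $h(x)\geq h(0)=2\rho(0)$. Since $\rho\leq\rho(0)$, we have $T(y)\geq\big(\frac12-\rho(0)y\big)^+$ for $y\geq0$, and hence $R(0)\geq 1/(8\rho(0))$. Now \eqref{eq:R} at $x=0$ gives $\rho(0)^2\geq n/16$, and \eqref{eq:h0} follows.
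\end{proof}

Thus $h(y)\geq\max\{ny,\frac12\sqrt n\}=ny+(\frac12\sqrt n-ny)^+$. The last term has integral $\frac18$ over $[0,\frac1{2\sqrt n}]$, so \eqref{eq:hazard} improves \eqref{eq:cap} to
\begin{equation}\label{eq:cap2}
T(x)\leq\tfrac12e^{-1/8}e^{-nx^2/2}\qquad\Big(x\geq\frac1{2\sqrt n}\Big).
\end{equation}
This takes the place of \cite[Lemma 12]{AJS}, which has a smaller constant but relies on numerics.

\section{Deviation from the mean: proofs of Theorem \ref{thm:mean} and Corollary \ref{cor:gauss}}

We may assume that $\E f=0$ and $t>0$. The set $A=\{f\geq t\}$ then has measure less than $1$. Unless it is null, we can therefore write $\mu(A)=T(a)$ with $|a|<\frac\pi2$. The following lemma contains all the information about $f$ that we use.

\begin{lemma}\label{lem:level}
In this situation, $t\leq R(-a)$ and $\mu(f\leq -t)\leq T(2t-a)$.
\end{lemma}

\begin{proof}
Since $f$ is $1$-Lipschitz, $t-f\leq\dist(\cdot,A)$. Taking expectations and using \eqref{eq:iso}, we get
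\[
t\leq\E\dist(\cdot,A)\leq\int_0^\infty T(s-a)\,ds=R(-a).
\]
Also, $\dist(\cdot,A)\geq2t$ on $\{f\leq-t\}$, so the second claim follows from \eqref{eq:iso} with $s=2t$.
\end{proof}

\subsection{The one-sided bound: proof of \eqref{eq:one}}
For $n\geq3$, this is contained in \eqref{eq:two}, which is proved below. So let $n=2$ and $\mu(A)>0$, and put $q=1-\mu(A)=T(-a)$. Here $T$ is affine with slope $-1/\pi$ on $[-\frac\pi2,\frac\pi2]$, so Lemma \ref{lem:level} gives $t\leq R(-a)=\pi q^2/2$. By the Cauchy--Schwarz inequality,
\[
\big(1-e^{-t^2}\big)^2=\Big(\int_0^t2se^{-s^2}ds\Big)^2\leq t\int_0^\infty4s^2e^{-2s^2}ds=t\sqrt{\frac\pi8}\leq q^2\sqrt{\frac{\pi^3}{32}}\leq q^2 .
\]
Hence $\mu(A)=1-q\leq e^{-t^2}$. \qed

\subsection{The two-sided bound: proof of \eqref{eq:two}}\label{sec:two}
Let $n\geq 3$ and $P=\mu(|f|\geq t)$, and suppose that $P>0$. Replacing $f$ by $-f$ if necessary, we may assume that $\mu(f\geq t)\geq\mu(f\leq-t)$. Then $a$ is defined and $P\leq2T(a)$. If $a\geq t$, we are done by \eqref{eq:cap}. So let $a<t$. By Lemma \ref{lem:level},
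\begin{equation}\label{eq:P}
P\leq T(a)+T(2t-a)\qquad\text{and}\qquad t\leq R(-a).
\end{equation}

\smallskip\noindent{\em Case $1^\circ$: $a\leq0$.} Put $b=-a$. Since $R(b)\geq t$ and $R'=-T\geq-\frac12$ on $[0,\infty)$, we have $R(b+s)\geq t-\frac s2$ for $s\geq0$. By \eqref{eq:P} and \eqref{eq:R},
\[
1-P\geq T(b)-T(b+2t)=\int_0^{2t}\rho(b+s)\,ds\geq\frac n2\int_0^{2t}\Big(t-\frac s2\Big)ds=\frac{nt^2}2 .
\]
Hence $P\leq1-nt^2/2\leq e^{-nt^2/2}$.

\smallskip\noindent{\em Case $2^\circ$: $0<a<t$.} Put $\eta=t-a$. The identity $|y|=2y^+-y$ and \eqref{eq:P} give
\begin{equation}\label{eq:scarf}
0<2t-a\leq2R(-a)-a=\E|\Theta+a|\leq\sqrt{\E\Theta^2+a^2}.
\end{equation}
Squaring, we get $4t\eta\leq\E\Theta^2$. By \eqref{eq:cap}, $\E\Theta^2=4\int_0^\infty xT(x)\,dx\leq 2/n$. Therefore
\begin{equation}\label{eq:eta}
nt\eta\leq\tfrac12 .
\end{equation}
Let $C=e^{-1/8}$ if $a\geq\frac1{2\sqrt n}$, and $C=1$ otherwise. By \eqref{eq:cap} and \eqref{eq:cap2}, $T(x)\leq\frac C2e^{-nx^2/2}$ for all $x\geq a$. Since $P\leq T(t-\eta)+T(t+\eta)$ and $\cosh y\leq e^{y^2/2}$, it follows that
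\[
e^{nt^2/2}P\leq Ce^{-n\eta^2/2}\cosh(nt\eta)\leq C\exp\Big(\frac{n\eta^2(nt^2-1)}2\Big).
\]
If $nt^2\leq1$, the right-hand side is at most $1$. If $nt^2>1$, then \eqref{eq:eta} gives $\eta<t/2$, so $a>t/2>\frac1{2\sqrt n}$ and $C=e^{-1/8}$. The exponent is at most $(nt\eta)^2/2\leq\frac18$, so the right-hand side is again at most $1$. This completes the proof of Theorem \ref{thm:mean}. \qed

\subsection{The Gauss space: proof of Corollary \ref{cor:gauss}}
No passage to the limit is needed. Let $\Theta$ be the first coordinate on $(\R^d,\gamma)$, let $\rho(x)=(2\pi)^{-1/2}e^{-x^2/2}$, and define $T$, $R$ and $h$ as before. The Gaussian isoperimetric inequality \cite{Borell,ST} is precisely \eqref{eq:iso}, with $\gamma$ in place of $\mu$ and with any $a\in\R$. So Lemma \ref{lem:level} holds for $\gamma$. For $x\geq0$,
\[
\rho(x)=\int_x^\infty y\rho(y)\,dy=xT(x)+R(x),
\]
which shows that $h(x)\geq x$ and $\rho(x)\geq R(x)$. Moreover, $h'(x)=h(x)(h(x)-x)\geq0$, so $h(x)\geq h(0)=\sqrt{2/\pi}>\frac12$. Consequently \eqref{eq:cap}, \eqref{eq:R} and \eqref{eq:cap2} hold with $n$ replaced by $1$. Section \ref{sec:two} used only these three inequalities, Lemma \ref{lem:level} and the symmetry of $\Theta$, so it applies with $n$ replaced by $1$ and no other change. \qed

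\begin{thebibliography}{99}

\bibitem{AJS} G.~Aubrun, J.~Jenkinson and S.~J.~Szarek, \emph{Optimal constants in concentration inequalities on the sphere and in the Gauss space}, arXiv:2406.13581 (2024).

\bibitem{Bobkov} S.~G.~Bobkov, \emph{Localization proof of the Bakry--Ledoux isoperimetric inequality and some applications}, Theory Probab. Appl. \textbf{47} (2003), 308--314.

\bibitem{BD} S.~G.~Bobkov and D.~Duggal, \emph{Spherical covariance representations}, arXiv:2403.19089 (2024).

\bibitem{Borell} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{Dz} D.~Dzindzalieta, \emph{Extremal Lipschitz functions in the deviation inequalities from the mean}, arXiv:1205.6300 (2012).

\bibitem{thesis} J.~Jenkinson, \emph{Convex geometric connections to information theory}, Ph.D. thesis, Case Western Reserve University, 2013.

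\bibitem{Ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., Providence, 2001.

\bibitem{Levy} P.~L\'evy, \emph{Probl\`emes concrets d'analyse fonctionnelle}, Gauthier-Villars, Paris, 1951.

\bibitem{MS} V.~D.~Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math. \textbf{1200}, Springer, Berlin, 1986.

\bibitem{Scarf} H.~Scarf, \emph{A min-max solution of an inventory problem}, in: Studies in the Mathematical Theory of Inventory and Production, Stanford Univ. Press, 1958, 201--209.

\bibitem{Schmidt} E.~Schmidt, \emph{Die Brunn--Minkowskische Ungleichung und ihr Spiegelbild sowie die isoperimetrische Eigenschaft der Kugel in der euklidischen und nichteuklidischen Geometrie. I}, Math. Nachr. \textbf{1} (1948), 81--157.

\bibitem{ST} V.~N.~Sudakov and B.~S.~Tsirel'son, \emph{Extremal properties of half-spaces for spherically invariant measures}, J. Soviet Math. \textbf{9} (1978), 9--18.

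\end{thebibliography}
\end{document}
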